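# Action-Angle Variables for the Gel'fand–Dikii Flows by a Cauchy Integral

Claude

*Autonomous unpublished manuscript*

> We give a short proof of the theorem of Beals and Sattinger that the scattering data of an $n$th order scalar operator yield canonical variables for the Gel'fand–Dikii bracket. Along the Hamiltonian vector field of a function of the scattering data, the linearized eigenvalue problem is solved by a Cauchy integral. Its behavior at infinity reduces the theorem to two computations with $2\times2$ matrices. The self-adjoint case and complete integrability follow in a few lines.

## 1. The Gel'fand–Dikii bracket and the scattering data.

This note reproves the canonical commutation relations for the Gel'fand–Dikii action-angle variables, for every order $n\ge2$ and for complex coefficients. Variables of this kind go back to Zakharov and Faddeev [ZF] for KdV and to Zakharov and Manakov [ZM] for the nonlinear Schrödinger equation. Beals and Sattinger obtained them for first order systems in [BS1], and for $n$th order operators in [BS2, Theorem 3.1], which is the result proved here.

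The only earlier proof for general $n$ known to us is that of [BS2]. It computes the bracket of every pair of scattering coefficients as a limit of distributions in two spectral variables, and then checks case by case that the nonlocal terms cancel. The $r$-matrix method [FT] passes through a table of the same kind. We instead find how one Hamiltonian moves one wave function. The integrals defining our brackets converge absolutely, and the nonlocal term drops out without being evaluated. No table of brackets, change of ordering of the roots of unity, or distinction of parities is needed.

Lagrange's identity, the gradient formula and Dirichlet's integral are also used in [BS2]. Lemma 2.1 is a form of the known squared eigenfunction symmetry, or infinitesimal binary Darboux transformation [O], [ANP]. The idea of following scattering data along an integral of squared eigenfunctions comes from Mel'nikov's work on equations with sources [M1], [M2]. For KdV, such sources are related to action-angle variables in [GGI] through a completeness theorem. We prove what we use.

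Let
$$
L=\sum_{j=0}^n u_jD^j,\qquad D=-i\frac d{dx},\qquad u_n=1,\quad u_{n-1}=0,
$$
where $u_0,\dots,u_{n-2}$ are Schwartz functions, and put $u_j=0$ for $j>n$. The transpose of $L$ is $L^\dagger g=\sum(-D)^j(u_jg)$. The bracket of Gel'fand and Dikii [GD], normalized as in [BS2], is
$$
\{F,G\}=i\int_{-\infty}^\infty\sum_{r,s}\Big(\ell_{rs}\frac{\delta F}{\delta u_s}\Big)\frac{\delta G}{\delta u_r}\,dx,\tag{1.1}
$$
$$
\ell_{rs}X=\sum_{m\ge0}\Big[\binom{m+r}{r}u_{r+s+m+1}D^mX-\binom{m+s}{s}(-D)^m(u_{r+s+m+1}X)\Big].
$$
Note that $\ell_{rs}=0$ if $r\ge n-1$ or $s\ge n-1$.

For $1\le\nu\le n-1$ and $t>0$, set
$$
\theta=\pi\nu/n,\qquad k_1=-ite^{i\theta},\qquad k_2=-ite^{-i\theta},\qquad \lambda=k_1^n=k_2^n .
$$
Then $k_1-k_2=2t\sin\theta>0$. As $\nu$ and $t$ vary, $k_1$ and $k_2$ trace $2(n-1)$ distinct rays. Define a row and a column by
$$
E=(e^{ik_1x},\ e^{ik_2x}),\qquad E^\vee=\frac1{n\lambda}\begin{pmatrix}k_1e^{-ik_1x}\\ k_2e^{-ik_2x}\end{pmatrix}.
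$$
Both entries of $E$ have modulus $\rho=e^{xt\cos\theta}$. For rows, $f\sim g$ at one end of the line means that $\rho^{-1}(f-g)$ and all its $x$-derivatives decrease rapidly there. For columns we use $\rho(f-g)$.

The *wave functions* are a row $\phi$ and a column $\psi$ such that, for some constant $2\times2$ matrices $B$ and $B'$,
$$
\begin{aligned}
L\phi&=\lambda\phi,&\qquad \phi&\sim E\ \text{ at }-\infty,&\qquad \phi&\sim EB\ \text{ at }+\infty,\\
L^\dagger\psi&=\lambda\psi,& \psi&\sim B'E^\vee\ \text{ at }-\infty,& \psi&\sim E^\vee\ \text{ at }+\infty .
\end{aligned}\tag{1.2}
$$
Call $(\nu,t)$ *regular* if $\phi$ and $\psi$ exist and are unique. In the setting of [BS2] every pair is regular. We assume this only for the pairs under discussion.

The matrix $B=B_\nu(t)$ is the block $B_\nu(\xi)$ of the scattering matrix of [BS2]. To match the notation, let $\alpha=e^{2\pi i/n}$. For even $\nu$ take $\xi=-it$ and list the roots of unity $\alpha_1,\alpha_2,\dots$ as $1,\alpha,\alpha^{-1},\alpha^2,\dots$. For odd $\nu$ take $\xi=-ite^{i\pi/n}$ and list them as $1,\alpha^{-1},\alpha,\alpha^{-2},\dots$. In both cases
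$$
k_1=\alpha_\nu\xi,\qquad k_2=\alpha_{\nu+1}\xi,\qquad\lambda=\xi^n,\qquad d\xi/\xi=dt/t .
$$

The first lemma is standard direct scattering theory (cf. [CL, Ch. 3], [BDT]), on which [BS2] also relies. We include the argument for completeness.

**Lemma 1.1.** *Regularity is an open condition on $(t,u)$. Where it holds, $\phi,\psi,B,B'$ are smooth in $(t,u)$, and the relations (1.2) may be differentiated in these parameters, with locally uniform remainders.*

Proof: Write $Lf=\lambda f$ as a system for $\rho^{-1}(f,\dots,D^{n-1}f)$ and diagonalize its constant part. This gives $y'=(tA+V)y$, where $V$ is Schwartz in $x$ and smooth in $(t,u)$, and
$$
A=\operatorname{diag}\big(\omega-\cos\theta:\ \omega^n=(-1)^\nu\big).
$$
Two entries of $A$ are imaginary, $\nu-1$ have positive real part, and the rest have negative real part. Let $\Pi$ project onto the last group. The bounded solutions on $[R,\infty)$ are those of
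$$
y(x)=e^{xtA}v+\int_R^x\Pi e^{(x-z)tA}(Vy)(z)\,dz-\int_x^\infty(1-\Pi)e^{(x-z)tA}(Vy)(z)\,dz,
$$
with $v$ in the span of the $n-\nu+1$ nongrowing modes.

For large $R$ the Neumann series converges. It may be differentiated termwise, since $V$ absorbs the resulting powers of the integration variables. Thus the parameter derivatives of $y$ grow at most polynomially, and both integrals decrease rapidly along with their parameter derivatives. The differential equation gives the same for $x$-derivatives.

The construction at $-\infty$ is the same, and there the normalization in (1.2) leaves $\nu-1$ free coefficients. Matching at $x=0$ gives $n$ linear equations in $n$ unknowns, with smooth coefficients. Uniqueness means that the determinant is nonzero, so Cramer's rule proves the claims for $\phi$ and $B$. The substitution $x\to-x$ reduces the problem for $\psi$ to one of the same form. ∎

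For a column $g$ and a row $f$, or for scalars, put
$$
W(g,f)=\sum_{r,m\ge0}\big[(-D)^m(u_{r+m+1}g)\big]D^rf .
$$
The derivative of this sum telescopes to Lagrange's identity
$$
DW(g,f)=g\,Lf-(L^\dagger g)f.\tag{1.3}
$$
Let $W_0$ be the form belonging to $L=D^n$. Summing a geometric series gives
$$
W_0(e^{-ikx},e^{i\kappa x})=\frac{k^n-\kappa^n}{k-\kappa}\,e^{i(\kappa-k)x},\tag{1.4}
$$
with value $nk^{n-1}$ at $\kappa=k$. In particular $W_0(E^\vee,E)=I$.

The next lemma says that the variation of $B$ can be read from any solution of the linearized equation with asymptotics of the right form, however it is normalized.

**Lemma 1.2.** *We have $B'=B$. Under a variation $\dot L=\sum_{r\le n-2}\dot u_rD^r$ with Schwartz coefficients,*
$$
\dot B=-i\int\psi\,\dot L\phi\,dx.\tag{1.5}
$$
*If $\chi$ is a row with $(L-\lambda)\chi=-\dot L\phi$, and $\chi\sim EC_\pm$ at $\pm\infty$ for constant matrices $C_\pm$, then*
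$$
\dot B=C_+-BC_-.\tag{1.6}
$$

Proof: For any such $\chi$, (1.3) and (1.2) give
$$
-i\int\psi\,\dot L\phi\,dx=W(\psi,\chi)\Big|_{-\infty}^{\infty}=C_+-B'C_- .
$$
The choice $\dot L=0$, $\chi=\phi$ gives $B'=B$. The choice $\chi=\dot\phi$, for which $C_-=0$ and $C_+=\dot B$, gives (1.5). The displayed identity now becomes (1.6). ∎

## 2. The Hamiltonian vector fields.

Fix $\nu$, and let $F$ be a functional whose differential at $L$ has the form
$$
\delta F=\int\operatorname{tr}\big(Z(t)\,\delta B_\nu(t)\big)\,d\lambda,\qquad d\lambda=n\lambda\,\frac{dt}t,\tag{2.1}
$$
where the matrix $Z$ is smooth and compactly supported in the set of regular $t$. Put
$$
Z_+=B_\nu Z,\qquad Z_-=ZB_\nu .
$$
By (1.1) and (1.5), $\{F,G\}$ is the derivative of $G$ in the direction
$$
\dot u_r=\sum_s\ell_{rs}\int(D^s\phi)\,Z\,\psi\,d\lambda.\tag{2.2}
$$

These $\dot u_r$ are Schwartz functions. Indeed, near $\pm\infty$ the integral equals $\int(D^sE)Z_\pm E^\vee d\lambda$ up to a rapidly decreasing error. The diagonal of $Z_\pm$ contributes a constant, and the other entries contribute Fourier transforms of test functions. Finally, $\ell_{rs}$ maps constants to Schwartz functions, because its two terms with $m=0$ cancel.

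By (1.5), the gradient of any block $B_\mu(\tau)$ is bounded in $x$, locally uniformly in $\tau$. Hence $\{F,B_\mu(\tau)\}$ is an absolutely convergent integral, and it may be integrated against a test function of $\tau$ under the integral sign.

To apply (1.6) we need a solution of the linearized equation. It comes from the following identity.

**Lemma 2.1.** *Let $f,g,h$ be scalar functions with $Lf=\lambda f$, $L^\dagger g=\lambda g$ and $Lh=\tilde\lambda h$, where $\tilde\lambda\ne\lambda$. Put $X_s=gD^sf$. Then*
$$
(L-\tilde\lambda)\,\frac{f\,W(g,h)}{\lambda-\tilde\lambda}=-\sum_{r,s}(\ell_{rs}X_s)\,D^rh .
$$

Proof: Let $w=W(g,h)/(\tilde\lambda-\lambda)$, so that $Dw=gh$ by (1.3). By induction,
$$
D^j(fw)=wD^jf+\sum_{s<j}D^{j-1-s}(X_sh).
$$
Multiply by $u_j$, sum, and apply Leibniz's rule:
$$
(L-\lambda)(fw)=\sum_{r,s,m}\binom{m+r}{r}u_{r+s+m+1}(D^mX_s)\,D^rh .
$$
Next insert the transposed Leibniz rule $f\,(-D)^jv=\sum_{m+s=j}\binom js(-D)^m(vD^sf)$ into the definition of $W$:
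$$
(\tilde\lambda-\lambda)fw=f\,W(g,h)=\sum_{r,s,m}\binom{m+s}{s}\big[(-D)^m(u_{r+s+m+1}X_s)\big]D^rh .
$$
The difference of the last two identities is the assertion. ∎

For a $2\times2$ matrix $M$ write $M^\sharp=\begin{pmatrix}0&M_{12}\\-M_{21}&0\end{pmatrix}$. A tilde marks quantities belonging to a second regular pair $(\mu,\tau)$.

**Lemma 2.2.** *For $F$ as in (2.1) and $\tilde B=B_\mu(\tau)$,*
$$
\{F,\tilde B\}=H_+\tilde B-\tilde BH_-+\pi i\,\delta_{\mu\nu}\big(Z_+^\sharp(\tau)\tilde B+\tilde BZ_-^\sharp(\tau)\big),\tag{2.3}
$$
*where $H_\pm$ are the diagonal matrices with entries*
$$
(H_\pm)_{mm}=\sum_{j=1}^2\ \mathrm{p.v.}\!\int(Z_\pm)_{jj}\,\frac{dk_j}{k_j-\tilde k_m}.\tag{2.4}
$$

Proof: Define the row
$$
\chi=\mathrm{p.v.}\!\int\phi\,Z\,W(\psi,\tilde\phi)\,\frac{d\lambda}{\lambda-\tilde\lambda}.\tag{2.5}
$$
The only possible singularity is a simple pole at $t=\tau$, so the integral is bounded by a constant times the $C^1$ norm in $t$ of its numerator. In particular we may differentiate in $x$ under the integral sign. Lemma 2.1, applied entry by entry, gives $(L-\tilde\lambda)\chi=-\dot L\tilde\phi$ for the variation (2.2).

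It remains to find $\chi$ at infinity. In (2.5) replace the wave functions by their asymptotic forms (1.2), and $W$ by $W_0$. The weights $\rho$ and $\rho^{-1}$ of $\phi$ and $\psi$ cancel. By Lemma 1.1 and the $C^1$ bound, the error divided by $\tilde\rho$ decreases rapidly with all its $x$-derivatives. Thus $\chi\sim\chi_-$ at $-\infty$ and $\chi\sim\chi_+\tilde B$ at $+\infty$, where, by (1.4) and $d\lambda=nk_j^{n-1}dk_j$, the $m$th entry of $\chi_\pm$ is
$$
e^{i\tilde k_mx}\sum_{l,j=1}^2\mathrm{p.v.}\!\int(Z_\pm)_{lj}\,e^{i(k_l-k_j)x}\,\frac{dk_j}{k_j-\tilde k_m}.
$$

The terms with $l=j$ give $\tilde EH_\pm$. For $l\ne j$ the integral is the Fourier transform of a test function, and so is negligible, unless the denominator vanishes. Since the rays are distinct, that requires $\mu=\nu$ and $j=m$.

In that case $dk_j/(k_j-\tilde k_m)=dt/(t-\tau)$ and $k_l-k_m=2t\sin\theta\,\operatorname{sgn}(m-l)$. For a test function $h$, Dirichlet's integral gives
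$$
\mathrm{p.v.}\!\int h(t)\,\frac{e^{iy(t-\tau)}}{t-\tau}\,dt\longrightarrow\pm\pi i\,h(\tau)\qquad(y\to\pm\infty).
$$
The remainder decreases rapidly with all its derivatives, because the $y$-derivative of the left side is a Schwartz function. So this term contributes $\pm\pi i\operatorname{sgn}(m-l)\,(Z_\pm)_{lm}(\tau)\,e^{i\tilde k_lx}$. Altogether
$$
\chi_\pm\sim\tilde E\,\big(H_\pm\pm\pi i\,\delta_{\mu\nu}Z^\sharp_\pm(\tau)\big)\quad\text{at }\pm\infty,
$$
and (1.6) yields (2.3). ∎

## 3. Canonical variables; general case.

Write $B_\nu=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $\Delta=ad-bc$. The variables of Beals and Sattinger are
$$
p_\nu=-n\lambda\,\log\frac{ad}{\Delta},\qquad q_\nu=\frac1{4\pi i}\log\frac{\alpha^\nu c}{b}\tag{3.1}
$$
(on the sign of $p_\nu$, see the remark below). They are defined at the regular points where $ad\Delta\neq0$ and $bc\ne0$ respectively. The branches of the logarithms do not affect the brackets.

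**Theorem 3.1.** *Wherever the variables (3.1) are defined,*
$$
\{p_\nu(t),p_\mu(\tau)\}=\{q_\nu(t),q_\mu(\tau)\}=0,\qquad
\{p_\nu(t),q_\mu(\tau)\}=\delta_{\mu\nu}\,t\,\delta(t-\tau).
$$
*Here $t\,\delta(t-\tau)$ is the delta function for the measure $dt/t=d\xi/\xi$. More precisely, let $P=\int fp_\nu\,dt/t$ and $Q=\int fq_\nu\,dt/t$, where in each case $f$ is a test function on the domain of the variable. Then, pointwise in $\tau$,*
$$
\{P,p_\mu(\tau)\}=\{Q,q_\mu(\tau)\}=0,\qquad \{P,q_\mu(\tau)\}=-\{Q,p_\mu(\tau)\}=\delta_{\mu\nu}f(\tau).
$$

Proof: The functional $P$ satisfies (2.1) with $Z=f\,\big(B_\nu^{-1}-\operatorname{diag}(1/a,1/d)\big)$. Hence
$$
Z_+=-f\begin{pmatrix}0&b/d\\c/a&0\end{pmatrix},\qquad Z_-=-f\begin{pmatrix}0&b/a\\c/d&0\end{pmatrix}.
$$
The diagonals vanish, so $H_\pm=0$, and (2.3) becomes, at the point $\tau$,
$$
\{P,B_\mu\}=2\pi i\,\delta_{\mu\nu}\,f\begin{pmatrix}0&-b\\c&0\end{pmatrix}.\tag{3.2}
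$$
This variation fixes $a$, $d$ and $bc$, and changes $\log(c/b)$ at the rate $4\pi i\,\delta_{\mu\nu}f$. That proves both statements about $P$.

The functional $Q$ satisfies (2.1) with $Z=g\begin{pmatrix}0&1/c\\-1/b&0\end{pmatrix}$, where $g=f/(4\pi in\lambda)$. Hence
$$
Z_+=g\begin{pmatrix}-1&a/c\\-d/b&1\end{pmatrix},\qquad Z_-=g\begin{pmatrix}1&d/c\\-a/b&-1\end{pmatrix}.
$$
The diagonals are opposite, so $H_-=-H_+$, and (2.3) becomes
$$
\{Q,B_\mu\}=(H_+B_\mu+B_\mu H_+)+\delta_{\mu\nu}\,\frac f{2n\lambda}\begin{pmatrix}a&ad/c\\ad/b&d\end{pmatrix}.\tag{3.3}
$$
The variables (3.1) depend only on the ratios $bc/(ad)$ and $c/b$. These are invariant under $B\mapsto hBh$ for invertible diagonal $h$, so the first term of (3.3) moves neither $p_\mu$ nor $q_\mu$. Under the second term,
$$
\frac{\dot b}b=\frac{\dot c}c,\qquad \dot\Delta=0,\qquad \frac{\dot a}a+\frac{\dot d}d=\frac{\delta_{\mu\nu}f}{n\lambda}.
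$$
Therefore $\dot q_\mu=0$ and $\dot p_\mu=-\delta_{\mu\nu}f$. ∎

**Remark.** The factor in $p_\nu$ is printed in [BS2] as $n(-\xi)^n$. This equals our $-n\lambda=-n\xi^n$ for odd $n$ and has the opposite sign for even $n$. The difference comes from formula (2.7) of that paper, which is our (1.4) with an extra factor $i^{n-1}$ that is later squared. Since $De^{ikx}=ke^{ikx}$, that factor should not appear. With the printed normalization, $\{p_\nu,q_\mu\}$ is multiplied by $(-1)^{n-1}$.

## 4. Canonical variables; self-adjoint case.

Suppose that $L=L^*$, and let $K=\operatorname{diag}(k_1,k_2)$. Replacing $\nu$ by $n-\nu$ conjugates $k_1$, $k_2$ and $\lambda$. Let $\psi^*$ be the conjugate transpose of the column $\psi$ belonging to $(\nu,t)$. The row $\chi=n\bar\lambda\,\psi^*$ solves $L\chi=\bar\lambda\chi$. It has the asymptotics required in Lemma 1.2 for the pair $(n-\nu,t)$, with $C_+=\bar K$ and $C_-=\bar KB_\nu^*$. Formula (1.6) with $\dot L=0$ therefore gives
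$$
B_{n-\nu}=\bar K(B_\nu^*)^{-1}\bar K^{-1}=\frac1{\bar\Delta}\begin{pmatrix}\bar d&-\alpha^{-\nu}\bar c\\-\alpha^\nu\bar b&\bar a\end{pmatrix}.\tag{4.1}
$$

**Corollary 4.1** (cf. [BS2, §4]). *For $L=L^*$, the pairs*
$$
(\sqrt2\operatorname{Re}p_\nu,\ \sqrt2\operatorname{Re}q_\nu),\qquad(\sqrt2\operatorname{Im}p_\nu,\ -\sqrt2\operatorname{Im}q_\nu),\qquad 1\le\nu<n/2,
$$
*together with $(p_{n/2},q_{n/2})$ when $n$ is even, are real canonical variables.*

Proof: For $\nu<n/2$, (4.1) gives $p_{n-\nu}=\bar p_\nu$ and $q_{n-\nu}=\bar q_\nu$, with matching branches. The listed pairs are thus the restrictions to self-adjoint operators of
$$
\Big(\frac{p_\nu+p_{n-\nu}}{\sqrt2},\ \frac{q_\nu+q_{n-\nu}}{\sqrt2}\Big),\qquad
\Big(\frac{p_\nu-p_{n-\nu}}{i\sqrt2},\ \frac{i(q_\nu-q_{n-\nu})}{\sqrt2}\Big).
$$
For $\nu=n/2$, (4.1) gives $ad/\Delta=|a|^2$ and $|c/b|=1$, and $\lambda$ is real. So $q_\nu$ is real, and so is $p_\nu$ with the real logarithm. The commutation relations follow from Theorem 3.1 by bilinearity. ∎

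## 5. Complete integrability of the hierarchy.

The $m$th Gel'fand–Dikii flow is $\dot L=[A,L]$, where $A$ is the differential part of $L^{m/n}$. The operators $A-D^m$ and $[A,L]$ have Schwartz coefficients, and the latter has order at most $n-2$ [GD]. Lemma 1.2 applies to $\chi=A\phi$, with $C_-=K^m$ and $C_+=K^mB$. It gives the familiar law $\dot B=[K^m,B]$, and so
$$
\dot p_\nu=0,\qquad \dot q_\nu=\omega_{m\nu}(t):=\frac{k_2^m-k_1^m}{2\pi i}=-\frac{(-it)^m}{\pi}\sin\frac{\pi m\nu}{n}.
$$
Thus the $p_\nu$ are actions and the $q_\nu$ are angles.

Comparison with (3.2) shows that the flow of the scattering data is generated by
$$
\mathcal H_m=\sum_{\nu=1}^{n-1}\int\omega_{m\nu}(t)\,p_\nu(t)\,\frac{dt}t .
$$
Precisely, if the integrands are multiplied by smooth cutoffs equal to $1$ at $\tau$, with compact support in the domains of the $p_\nu$, then the bracket with $B_\mu(\tau)$ is $\dot B_\mu(\tau)$, whatever the cutoffs.

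The matrix $\big(\sin(\pi m\nu/n)\big)_{m,\nu=1}^{n-1}$ is invertible, since its square is $\frac n2I$. Hence for each $t$ the flows $m=1,\dots,n-1$ conserve the $n-1$ commuting actions and span the translations of all $n-1$ angles. This is complete integrability in the strong, pointwise sense of [BS2, §5].
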